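# Induced Subgraphs of Polynomial Order with All Degrees Divisible by a Prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degrees in an induced subgraph cannot be adjusted one at a time, since every vertex added to correct a degree brings a condition of its own. We show that, for each prime $p$, every large graph on $n$ vertices nevertheless has an induced subgraph on at least $n^{c}$ vertices with all degrees divisible by $p$, where $c=c(p)>0$. For odd $p$ this replaces the logarithmic bound given by Ramsey's theorem. The proof combines a complex weighting of vertex sets, which cancels the low-order Fourier coefficients of the joint degree distribution, with a Chevalley–Warning argument and an entropy inverse theorem. We deduce a polynomial bound for degrees congruent to $1$ in graphs without isolated vertices.

## 1 Introduction

By a classical theorem of Gallai, see [15, Problem 5.17], the vertices of any graph can be split into two sets which both induce subgraphs with all degrees even. Every graph on $n$ vertices therefore has an even induced subgraph of order at least $n/2$. The theorem can be proved by solving a linear system over $\mathbb F_2$, but for larger moduli the corresponding system is not linear.

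Let $f(G,r,q)$ be the largest order of an induced subgraph of $G$ in which every degree is congruent to $r$ modulo $q$. The study of $q\ge3$ goes back to Caro, Krasikov and Roditty [4], who asked for an analogue of Gallai's theorem. Ferber, Hardiman and Krivelevich [9] single out the problem of finding linear lower bounds for $f(G,r,q)$.

Much is known when either the modulus or the graph is special. For graphs without isolated vertices, a linear bound on $f(G,1,2)$ was proved by Ferber and Krivelevich [10], following work of Caro [3] and Scott [17], and the constant was improved by Zeng [18]. For bipartite graphs without isolated vertices, linear bounds on $f(G,1,q)$ are given by Scott [17], Hunter [12] and Oh [16]. The random graph $G(n,1/2)$ is treated by Fourier analysis in [9] and by Balister, Powierski, Scott and Tan [2]. For arbitrary graphs and $q\ge3$, however, we know of no published lower bound on $f(G,0,q)$ of larger order than $\log n$. That bound comes from taking a clique or an independent set.

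Here we prove a polynomial lower bound for all graphs and all prime moduli. Equivalently, the number of vertices needed to force such a subgraph of order at least $k$ is polynomial in $k$. We do not reach a linear bound, and we do not treat composite moduli.

Throughout, $p$ is a fixed odd prime, $G$ is a finite simple graph with vertex set $V$, and $A$ is its adjacency matrix over $\mathbb F_p$. We write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $|t|$ for the size of the support of a vector $t$. Vectors indexed by a subset of $V$ are extended by zero. A set $S\subset V$ is *divisible* if all degrees of $G[S]$ are divisible by $p$. Unless stated otherwise, constants depend only on $p$.

Section 2 describes the weighting which lets us pass from approximate equidistribution of the degrees to an exact solution. Section 3 states the main result, Theorem 3.1, the four propositions on which it rests, and the consequence for residue $1$. All proofs are collected in Section 4.

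## 2 A Complex Weighting for Vertex Degrees

Put $\chi(x)=e^{2\pi i x/p}$. As in [2] and [9], we start from the identity

$$\sum_{t\in\mathbb F_p^S}\chi(t^{T}A\mathbf 1_S)=\begin{cases}p^{|S|}&\text{if $S$ is divisible,}\\ 0&\text{otherwise.}\end{cases}\tag{2.1}$$

One would like to average over a random set $S$ and show that the term $t=0$ dominates. In a general graph the terms with small support can be too large for this. For instance, a vertex may have no neighbour in $S$ with constant probability. Since we only need existence, we may give complex weights to a few vertices, and we choose these so that all such terms vanish.

**Definition 2.1.** Let $Z\subset\Omega\subset V$ and $s>0$. A vector $t\in\mathbb F_p^\Omega$ is *caught* if $(At)_v=1$ for some $v\in Z\setminus\operatorname{supp}t$. We call $Z$ an *$s$-reserve* for $\Omega$ if every $t\in\mathbb F_p^\Omega$ with $s\le|t|\le2s$ is caught.

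**Construction 2.2.** Let $Z$ be an $s$-reserve for $\Omega$. Among the vectors $t\in\mathbb F_p^\Omega$ with $|t|\le 2s$ which are not caught, choose $t^*$ with largest support. Such vectors exist, as $0$ is not caught. Put $I=\operatorname{supp}t^*$, so that $|I|<s$, and put $Z'=Z\setminus I$. For $v\in Z'$ and $T\subset Z'$ define

$$a_v=1-(At^*)_v\neq0,\qquad z_v=\frac1{1-\chi(a_v)},\qquad z(T)=\prod_{v\in T}z_v\prod_{v\in Z'\setminus T}(1-z_v).$$

**Lemma 2.3.** *We have $\sum_Tz(T)=1$ and $\sum_T|z(T)|\,p^{|T|}\le p^{2|Z|}$. Moreover, if $t\in\mathbb F_p^{\Omega\setminus I}$ and $0<|t|<s$, then*

$$\sum_{T:\ Z'\cap\operatorname{supp}t\,\subset\, T\,\subset\, Z'}z(T)\,\chi(t^TA\mathbf 1_T)=0.$$

**Remark 2.4.** Definition 2.1 assumes nothing about vectors with $|t|<s$. The only price for cancelling them is the deletion of $I$.

## 3 Lower Bounds for Induced Subgraphs

### 3.1 Degrees Divisible by $p$

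**Theorem 3.1.** *For every odd prime $p$ there is $c>0$ such that, for all sufficiently large $n$, every graph $G$ on $n$ vertices satisfies $f(G,0,p)\ge n^c$.*

We shall bound the order of $G$ by a power of $K$, under the hypothesis

$$f(G,0,p)\le K-p,\tag{H}$$

where $K$ is an integer which is sufficiently large in terms of $p$. This hypothesis passes to induced subgraphs. The first two propositions show that it excludes two opposite kinds of behaviour. The first kind is low rank.

**Proposition 3.2.** *There is a positive integer $C_1$ with the following property. If (H) holds and $b\ge K$, then there are no disjoint sets $P_1,\dots,P_L\subset V$ with $L\ge K^{C_1}$ such that, for every $g$,*

$$|P_g|\ge b^{C_1}\qquad\text{and}\qquad\operatorname{rank}A\Big[\bigcup_{h\ne g}P_h,\,P_g\Big]\le b.$$

The second kind is equidistribution. Call a pair $(\mu,\nu)$ of probability distributions on $V$ *$(j,\kappa)$-mixing* if all their atoms are at most $\kappa/j$ and, for independent $x\sim\mu^{\otimes j}$ and $y\sim\nu^{\otimes j}$,

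$$\Big|\mathbb E\,g(x)h(y)\,\chi\Big(a\sum_{i,l}A(x_i,y_l)\Big)\Big|\le\kappa^j\tag{3.1}$$

for all $a\in\mathbb F_p\setminus\{0\}$ and all complex functions $g,h$ of modulus at most $1$.

**Proposition 3.3.** *There are $\kappa\in(0,1)$ and a positive integer $C_2$ such that, if (H) holds, there is no $(j,\kappa)$-mixing pair with $j\ge K^{C_2}$.*

The other two propositions lead from the absence of mixing pairs to low rank.

**Proposition 3.4.** *There is a positive integer $C_3$ with the following property. Assume (H), let $K^{C_3}\le b\le w$ be integers, and let $W,U\subset V$ with $|W|\le w$ and $|U|\ge w^{C_3}$. Then the sum of $b$ independent uniformly chosen columns of $A[W,U]$ takes some value with probability at least $w^{-C_3b}$.*

**Proposition 3.5.** *Let $\Lambda$ be a positive integer, let $M=100\Lambda^2$, and let the integer $b$ be sufficiently large in terms of $\Lambda$. Let $\phi$ map a set $U$ of size $b^M$ into a vector space over $\mathbb F_p$. Suppose that, for independent uniform $u_i\in U$, the sum $\phi(u_1)+\dots+\phi(u_b)$ takes some value with probability at least $b^{-\Lambda b}$. Then some $b^\Lambda$ elements of $U$ have images in a common subspace of dimension at most $b^{10}$.*

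**Remark 3.6.** The closest result to Proposition 3.5 that we know is the asymmetric Balog–Szemerédi–Gowers theorem of Leng and Milićević [14, Theorem 7]. They also use entropy and long exchangeable sequences of almost independent variables. The losses in that theorem are slightly more than polynomial, so we give a direct proof of the statement needed here.

**Remark 3.7.** The exponent in Theorem 3.1 is effective but very small.

### 3.2 Degrees Congruent to One

**Corollary 3.8.** *For every odd prime $p$ there is $c'>0$ such that, for all sufficiently large $n$, every graph $G$ on $n$ vertices without isolated vertices satisfies $f(G,1,p)\ge n^{c'}$.*

## 4 Proofs

We prove Lemma 2.3, then the four propositions in order, and finally Theorem 3.1 and Corollary 3.8.

**Proof of Lemma 2.3.** The first identity follows by expanding $\prod_v(z_v+(1-z_v))$. The bound follows from $|z_v|=|1-z_v|\le1/(2\sin(\pi/p))\le p/4$.

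The last sum factorises over $Z'$. A vertex $v\notin\operatorname{supp}t$ contributes the factor $1-z_v+z_v\chi((At)_v)$, which is zero if $(At)_v=a_v$. Since $t$ and $t^*$ have disjoint supports, $|t^*|<|t^*+t|<2s$. Hence $t^*+t$ is caught, so $(At^*)_v+(At)_v=1$ for some $v\in Z'\setminus\operatorname{supp}t$. The factor of this $v$ vanishes. ∎

Under (H) there is no independent set of size $K$. There is no clique of size $K$ either, because cliques of order $1$ modulo $p$ are divisible. By the Erdős–Szekeres bound [7], any $K^R$ vertices therefore contain an independent set of size $R$. We shall also use the polynomial

$$\Psi(\xi)=\sum_{|J|<K}(-1)^{|J|}\prod_{i\in J}\xi_i.$$

It has degree less than $K$, equals $1$ at $\xi=0$, and vanishes at every $0/1$ vector with between $1$ and $K-1$ ones.

**Lemma 4.1.** *There are $c_0>0$ and a positive integer $C_0$ with the following property. If (H) holds, $|U|\ge K^{C_0}$ and $\lambda\in\mathbb F_p$, then there is an independent set $S_0\subset U$ such that $(A\mathbf 1_{S_0})_v=\lambda$ for at least $c_0|U|$ vertices $v\in U\setminus S_0$.*

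**Proof.** Put $\beta=1/(2p^2)$, $R=8p^3$, $C_0=3R$ and $\Delta=\lfloor|U|^{1/2}\rfloor$. In the spirit of [8], choose $D\subset U$ to maximise $\Delta|D|-e(G[D])$. Then $G[D]$ has maximum degree at most $\Delta$, so $|D|\le(\Delta+1)K\le|U|/2$. Each $v\in U\setminus D$ has at least $\Delta$ neighbours in $D$; fix a set $N_v$ of exactly $\Delta$ of them.

We construct two random independent subsets of $D$ such that, for each $v\in U\setminus D$, one of the two contains at least $p$ vertices of $N_v$ with probability bounded below by a positive constant. This suffices. Indeed, choose one of the two by a fair coin and let $S_0$ be a uniformly random subset of it. If $v$ has $p$ neighbours in the chosen set, then $(A\mathbf 1_{S_0})_v=\lambda$ with conditional probability at least $2^{-p}$. The lemma follows by averaging over $v$.

For the first set, select each vertex of $D$ independently with probability $1/\Delta$, and keep those with no selected neighbour. Suppose at least half of the $p$-subsets $T$ of $N_v$ are independent. For each such $T$, consider the event that $T$ is selected, and that no other vertex of $N_v$ and no neighbour of $T$ is selected. These events are disjoint. Their total probability is at least

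$$\tfrac12\binom\Delta p\Delta^{-p}(1-1/\Delta)^{(p+1)\Delta},$$

which is bounded below.

For the second set, let $\theta=1/(2+4R^2/\beta)$. For each $u\in D$ with at least $\beta\Delta$ neighbours in $D$, partition all but at most $K^R\le\beta\Delta/2$ of these neighbours into independent $R$-sets. Independently, each such $u$ becomes active with probability $\theta/\Delta$, and then picks one of its $R$-sets, $\Gamma_u$, uniformly. Keep $\Gamma_u$ if it has no edge to a set picked by another vertex, and take the union of the kept sets. A given vertex lies in a picked set with probability at most $2R\theta/(\beta\Delta)$.

Suppose fewer than half of the $p$-subsets of $N_v$ are independent. Then $G[N_v]$ has edge density at least $1/(p(p-1))$, and so has average degree at least $2\beta\Delta$. Thus at least $\beta\Delta$ vertices $u\in N_v$ have at least $\beta\Delta$ neighbours in $N_v$. If such a vertex $u$ is active, then $|\Gamma_u\cap N_v|$ has mean at least $\beta R/2$. It is therefore at least $\beta R/4=p$ with probability at least $\beta/4$.

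Given $\Gamma_u$, the probability that it is not kept, or that another vertex of $N_v$ is active, is at most $2R^2\theta/\beta+\theta=1/2$. Summing over $u$ the probabilities of these disjoint successes gives at least $\beta^2\theta/8$. ∎

The next two proofs are Chevalley–Warning arguments, of the kind applied to subgraphs by Alon, Friedland and Kalai [1].

**Lemma 4.2.** *There is $c_1>0$ such that, under (H), every $X\subset V$ with $|X|\ge K^{C_0+1}$ contains disjoint sets $X_1,X_2$ of a common size $r\ge c_1|X|$ for which $A[X_1,X_2]$ is nonsingular.*

**Proof.** Put $c_1=c_0/(4p^2)$. Take such a pair with $r$ maximal, allowing $r=0$, and suppose that $r<c_1|X|$. Let $X'=X\setminus(X_1\cup X_2)$ and

$$B=A[X',X_2]\,A[X_1,X_2]^{-1}A[X_1,X'].$$

Then $B$ has rank at most $r$. By maximality, $A_{uv}=B_{uv}$ for distinct $u,v\in X'$.

The diagonal of $B$ has a constant value $\lambda$ on some $U\subset X'$ with $|U|\ge|X|/(2p)$. Lemma 4.1 gives an independent set $S_0$ and a set $U'\subset U\setminus S_0$, with $|U'|\ge c_0|X|/(2p)$, on which $A\mathbf 1_{S_0}=\lambda$. Suppose that $T\subset U'$ satisfies $B\mathbf 1_T=0$ and $(A\mathbf 1_T)|_{S_0}=0$. Then $A\mathbf 1_T=-\lambda$ on $T$, so $S_0\cup T$ is divisible.

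These conditions amount to at most $r+K$ homogeneous linear equations $\ell_i(\mathbf 1_T)=0$. The polynomial $\Psi\prod_i(1-\ell_i^{p-1})$ has degree less than $p(r+K)<|U'|$, so its alternating sum over $\{0,1\}^{U'}$ is zero. As it equals $1$ at the origin, it is nonzero at some other point $\mathbf 1_T$. Then $|T|\ge K$ and $S_0\cup T$ is divisible, contradicting (H). ∎

**Proof of Proposition 3.2.** Suppose that such sets exist, with $C_1$ large. For each $g$ there is a map $\phi_g:P_g\to\mathbb F_p^b$ such that, for every $v$ in another set $P_h$, the entry $A(v,u)$ is a linear function of $\phi_g(u)$. By a polynomial in vertices of $P_g$ we mean a polynomial in the coordinates of their images. A $p$-tuple of distinct vertices has *type* $0$ if it is independent, and type $1$ if it is a clique.

*Claim.* There are $u_g\in P_g$, $\lambda_g\in\{0,1\}$ and coefficients $\alpha_g(y)\in\mathbb F_p$, indexed by the $p$-tuples $y$ of type $\lambda_g$ in $P_g$, such that

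$$\sum_y\alpha_g(y)F(y)=F(u_g,\dots,u_g)\qquad\text{whenever }\deg F\le4p^2.\tag{4.1}$$

To see this, put $s=4^p$ and $d=8p^2\binom sp$. Let $\hat u$ be the vector of values at $u$ of all monomials of degree at most $d$; it has at most $(b+1)^d$ entries. Choose $Q_1\subset P_g$ whose vectors form a basis of the span of $\{\hat u:u\in P_g\}$. Choose $Q_2$ in the same way for $P_g\setminus Q_1$, and continue up to $Q_s$. Since $|P_g|>s(b+1)^d$, some vertex $u_g$ is left over, and $\hat u_g$ lies in the span of each of these bases. Substituting one variable at a time, we see that a polynomial of degree at most $d$ which vanishes on $Q_1\times\dots\times Q_s$ also vanishes at $(u_g,\dots,u_g)$.

If (4.1) cannot be achieved for either type, linear duality gives polynomials $F_0,F_1$ of degree at most $4p^2$ such that $F_\lambda$ vanishes on all tuples of type $\lambda$ and equals $1$ at $(u_g,\dots,u_g)$. The polynomial

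$$\prod_{\lambda\in\{0,1\}}\ \prod_{1\le i_1<\dots<i_p\le s}F_\lambda(x_{i_1},\dots,x_{i_p})$$

has degree at most $d$, and it vanishes on $Q_1\times\dots\times Q_s$ by Ramsey's theorem. But it equals $1$ at $(u_g,\dots,u_g)$. This contradiction proves the claim.

At least half of the $\lambda_g$ have a common value $\lambda$. Apply Lemma 4.1 to the corresponding vertices $u_g$. We obtain an independent set $S_0$ of these vertices, and a set $\mathcal L$ of at least $2K$ further indices $g$ with $\lambda_g=\lambda$ and $(A\mathbf 1_{S_0})_{u_g}=\lambda$.

For each $g\in\mathcal L$, let $y_g=(y_{g1},\dots,y_{gp})$ be either a tuple of type $\lambda$ in $P_g$, with weight $\alpha_g(y_g)$ and $\xi_g=1$, or the *dummy* $(u_g,\dots,u_g)$, with weight $-1$ and $\xi_g=0$. With $g,h$ ranging over $\mathcal L$, put

$$\Phi=\Psi(\xi)\prod_{v\in S_0}\Big[1-\Big(\sum_{g,i}A(v,y_{gi})\Big)^{p-1}\Big]\prod_{g,i}\Big[1-\Big(\sum_{v\in S_0}A(y_{gi},v)-\lambda+\sum_{h\ne g}\sum_lA(y_{gi},y_{hl})\Big)^{p-1}\Big].$$

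Each monomial in the expansion of $\Phi$ contains fewer than $|\mathcal L|/2$ of the $\xi_g$. It also contains at most $(p-1)(K+p|\mathcal L|)\le p^2|\mathcal L|$ entries of $A$, each involving at most two indices from $\mathcal L$. So there is an index $g$ such that $\xi_g$ is absent and at most $4p^2$ entries involve $y_g$. By (4.1), the weighted sum of this monomial over $y_g$ is zero. Hence the sum of $\Phi$ over all choices, weighted by the product of the weights, is zero.

A dummy contributes $p$ equal terms, that is zero, to the sums belonging to other vertices. The choice consisting only of dummies therefore has $\Phi=1$ and weight $\pm1$, so $\Phi\ne0$ for some other choice. Because of the factor $\Psi$, that choice has at least $K$ tuples which are not dummies. Inside such a tuple every degree is $(p-1)\lambda=-\lambda$. These tuples and $S_0$ thus form a divisible set, contradicting (H). ∎

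**Proof of Proposition 3.3.** Choose $\theta$, $1/m$, $\eta$, $\delta$, $\kappa$ in this order, each sufficiently small in terms of $p$ and its predecessors, with $m$ a multiple of $10$. Let $C_2=C_0+2$, and suppose that $(\mu,\nu)$ is $(j,\kappa)$-mixing with $j\ge K^{C_2}$. Put $k=\lceil2pj/\delta\rceil$ and $j_1=\lceil\theta k/(2p)\rceil$, so that $j_1\ge2j$.

*Step 1: a ground set.* We sample points independently on two *sides*, the first from $\mu$ and the second from $\nu$. Each side consists of $k$ *blocks* of $m$ points and $\lceil\eta k\rceil$ extra points. Let $\Omega$ be the family of all $N\le3mk$ points and $Z$ the family of extra points. For the moment, vectors are indexed by sample points, whether or not these are distinct vertices. We show that with positive probability the points are distinct and the following hold.

(a) Take any $j_1$ blocks on each side, and let $x_1,\dots,x_{j_1}$ and $y_1,\dots,y_{j_1}$ be independent uniform points of these blocks. Then the left side of (3.1) is at most $p^{-10k}$, for all $a,g,h$ as there.

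(b) If $\delta k\le|t|\le k/4$, there are at least $k/2$ blocks, disjoint from $\operatorname{supp}t$, on each of which $At$ takes no value more than $0.9m$ times.

(c) $Z$ is a $\delta k$-reserve for $\Omega$.

For (a), two applications of the Cauchy–Schwarz inequality bound the fourth power of the left side by the nonnegative quantity

$$\Theta=\mathbb E_{x,x',y,y'}\,\chi\Big(a\sum_{i,l}\big[A(x_i,y_l)-A(x_i',y_l)-A(x_i,y_l')+A(x_i',y_l')\big]\Big),$$

where the primes denote independent copies. Except with probability at most $2\cdot2^{j_1}m^{-j_1/2}$, the positions of $x_i$ and $x_i'$ differ for at least $j$ indices $i$, and likewise for $y$. In that case fix all sample points except $j$ such points $x_i$ and $j$ such points $y_l$, and apply (3.1). The mean of $\Theta$ over the sample is thus at most $\kappa^j+2^{j_1+1}m^{-j_1/2}\le p^{-50k}$. By Markov's inequality and a union bound over at most $p4^k$ choices, (a) fails with probability at most $e^{-k}$.

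There are at most $e^{\varepsilon k}$ vectors on $\Omega$ with support of size at most $2\delta k$, where $\varepsilon\to0$ as $\delta\to0$ for fixed $m$. If $|t|\ge\delta k$, then $t$ has $j$ equal nonzero entries on one side. Let $Y$ be a set of points on the opposite side, disjoint from $\operatorname{supp}t$. For any $y\in\mathbb F_p^Y$,

$$\mathbb P\big((At)|_Y=y\big)\le p^{-|Y|}\sum_{s\in\mathbb F_p^Y}\big|\mathbb E\chi(s^TAt)\big|\le p^{-|Y|}\big(e^{\varepsilon k}+p^N\kappa^j\big)\le2e^{\varepsilon k}p^{-|Y|}.\tag{4.2}$$

Here we used that a vector $s$ with $|s|\ge\delta k$ also has $j$ equal nonzero entries, so that (3.1) applies after all other points are fixed.

The proportion of vectors in $\mathbb F_p^m$ which take some value more than $0.9m$ times is at most $p\binom m{m/10}p^{-0.9m}\le e^{-m/2}$. If (b) fails for $t$, then $At$ is of this kind on at least $k/4$ blocks of the opposite side which avoid $\operatorname{supp}t$. By (4.2), this has probability at most $2^{k+1}e^{\varepsilon k-mk/8}$. There are $e^{O(k\log m)}$ choices of $t$, so (b) fails with probability at most $e^{-k}$.

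Also by (4.2), property (c) fails with probability at most $2e^{2\varepsilon k}(1-1/p)^{(\eta-2\delta)k}\le e^{-\eta k/(2p)}$.

The points are distinct with probability at least $(1-N\kappa/j)^N\ge e^{-\delta k}$, which exceeds the sum of the three failure probabilities. Fix a sample of distinct vertices satisfying (a), (b) and (c).

*Step 2: a weighted count.* Apply Construction 2.2 with $s=\delta k$, and discard the fewer than $\delta k$ blocks which meet $I$. Call $\lfloor k/2\rfloor$ of the remaining blocks on the first side *optional*. Form a random set $B$ by picking a uniform vertex from each remaining block, and then dropping the pick from each optional block with probability $1/2$, all independently. Then $|B|\ge k\ge K$, and $B$ has at least $k/3$ vertices on each side. By (H) and (2.1),

$$\Sigma:=\sum_{T\subset Z'}z(T)\ \mathbb E_B\sum_{t\in\mathbb F_p^{B\cup T}}\chi(t^TA\mathbf 1_{B\cup T})=0.$$

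We show that, on the contrary, $\Sigma=1+o(1)$ as $K\to\infty$. We shall use that, for $t\in\mathbb F_p^S$,

$$t^TA\mathbf 1_S=\sum_{\{u,v\}\subset S}(t_u+t_v)A_{uv}.\tag{4.3}$$

For $a\in\mathbb F_p$, call $v\in B$ *$a$-exceptional* if it lies on the first side and $t_v\ne a$, or on the second side and $t_v\ne-a$. Say that $(B,t)$ has *class $a$* if it has at most $\theta k$ such vertices. Each pair has at most one class. Put

$$E=p^{2|Z|}\sum_{i\le\theta k}\binom{2k}ip^i.$$

Then $E\le e^{\theta'k}$, where $\theta'\to0$ as $\theta\to0$. Below, $c$ denotes positive constants which depend only on $p$, and in particular not on $\theta$.

*Class $0$.* Membership of this class depends only on $t$. For fixed $t$, the contribution is the product of the sum over $T$ in Lemma 2.3 and one factor for each block. The vector $t=0$ contributes $1$, and the vectors with $0<|t|<\delta k$ contribute $0$.

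Every other $t$ has $\delta k\le|t|\le\theta k+|Z|\le k/4$. A block meeting $\operatorname{supp}t$ gives a factor of modulus at most $1/m$. Any other block gives $\mathbb E_v\chi((At)_v)$, with $v$ uniform in the block, or the average of this number and $1$ if the block is optional. By (b), at least $k/3$ of these factors have modulus at most $1-c$. These vectors therefore contribute at most $E(1-c)^{k/3}=o(1)$ in total.

*Class $a\ne0$.* Fix $T$, the exceptional vertices, and the values of $t$ on both. These choices have total absolute weight at most $E$. Condition also on the picks in all other blocks, and let $X$ be the set of picks in the optional blocks among them. Then $|X|\ge k/3$. What remains random is a uniform vector $\xi\in\{0,1\}^X$, recording which of these picks are kept. By (4.3), the argument of $\chi$ is $2a\sum_{\{u,v\}\subset X}A_{uv}\xi_u\xi_v$ plus an affine function of $\xi$.

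Take $X_1,X_2\subset X$ of size $r\ge c_1k/3$ from Lemma 4.2, and fix $\xi$ outside them. As $p$ is odd, $F=2aA[X_2,X_1]$ is nonsingular. The remaining expectation has the form $\mathbb E\,g(\xi_1)h(\xi_2)\chi(\xi_2^TF\xi_1)$ with $|g|=|h|=1$. By the Cauchy–Schwarz inequality, its squared modulus is at most

$$\mathbb E\,\cos(\pi/p)^{|F(\xi_1-\xi_1')|}.$$

The vector $F(\xi_1-\xi_1')$ takes each value with probability at most $2^{-r}$. For a suitable $\sigma=\sigma(p)>0$, at most $2^{r/2}$ vectors in $\mathbb F_p^r$ have support of size at most $\sigma r$. So the display is at most $2^{-r/2}+\cos(\pi/p)^{\sigma r}$, and the class contributes at most $Ee^{-ck}=o(1)$.

*No class.* Fix $T$, $t|_T$, the blocks which contribute to $B$, and the value of $t$ at the pick from each of these blocks. The picks themselves remain independent and uniform.

There are $j_1$ blocks on the first side with a common value $a$, and $j_1$ blocks on the second side with a common value $a'$, such that $a+a'\ne0$. Indeed, the most frequent value on each side occurs at least $k/(3p)\ge j_1$ times. If these two values have nonzero sum, we use them. Otherwise, as there is no class, more than $\theta k$ blocks deviate from them. Then $j_1$ of the deviating blocks share a side and a value, and we pair this value with the most frequent value on the opposite side.

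After the other picks are fixed, (4.3) and (a) bound the expectation by $p^{-10k}$. The total contribution is at most $p^{2|Z|}(p+1)^{2k}p^{-10k}=o(1)$.

Hence $\Sigma=1+o(1)$, a contradiction. ∎

We next record two standard facts. The first is a form of Rudin's inequality. The second consists of the extensions of the Sauer–Shelah lemma due to Haussler and Long [11] and to Karpovsky and Milman [13].

**Lemma 4.3.** *Let $v_1,\dots,v_j$ be independent and uniform on a linearly independent set of $J$ vectors over $\mathbb F_p$. For any fixed signs, $\sum_i\pm v_i$ takes each value with probability at most $(8j/J)^{j/2}$.*

**Proof.** We may assume that $2j\le J$ and that the value is a combination of at most $j$ vectors of the set. Call $i$ *old* if $v_i$ is one of these vectors or equals an earlier $v_l$. If the sum takes the given value, then every $v_i$ which is not old is repeated later, so at least $j/2$ indices are old. Each index is old with conditional probability at most $2j/J$. This gives the bound $2^j(2j/J)^{j/2}$. ∎

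**Lemma 4.4.** *Let $\mathcal F\subset\mathbb F_p^N$.*

*(i) If $|\mathcal F|>\sum_{i<d}\binom Ni\binom p2^i$, then the projection of $\mathcal F$ to some $d$ coordinates contains a product of $d$ two-element sets.*

*(ii) If $|\mathcal F|>\sum_{i<d}\binom Ni(p-1)^{N-i}$, then the projection of $\mathcal F$ to some $d$ coordinates is all of $\mathbb F_p^d$.*

**Proof of Proposition 3.4.** For a distribution $\nu$ on $V$, put $\hat\nu(t)=\mathbb E_{u\sim\nu}\chi((At)_u)$. Choose $\zeta(t)$ of modulus $1$ with $\zeta(t)\hat\nu(t)=|\hat\nu(t)|$. For a random vector $\tau$, put $g_\tau(u)=\mathbb E\,\zeta(\tau)\chi((A\tau)_u)$. Then $|g_\tau|\le1$ and $\mathbb E_\nu g_\tau=\mathbb E|\hat\nu(\tau)|$.

*Claim.* There are $\gamma_1,\eta_1>0$ with the following property. Let $R\subset V$ have size $J\ge K^{C_2+1}$, and let $\nu$ have atoms at most $\kappa/J$. Then there is $R^*\subset R$ with $|R^*|\ge\eta_1J$ such that every vector in $\mathbb F_p^{R^*}$ extends to some $t\in\mathbb F_p^R$ with $|\hat\nu(t)|\ge\gamma_1$.

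To prove the claim, let $\mu$ be uniform on $R$. Let $j=\lceil\alpha J\rceil$, with the constant $\alpha$ so small that $(8j/J)^{1/2}\le\kappa^2/4$. Put $\gamma=\kappa^2/2$ and $\Gamma=\{t\in\mathbb F_p^R:|\hat\nu(t)|\ge\gamma\}$. The pair $(\mu,\nu)$ has atoms at most $\kappa/j$, so by Proposition 3.3 it violates (3.1) for some $a\ne0$. The Cauchy–Schwarz inequality and Lemma 4.3 give

$$\kappa^{2j}<\mathbb E_{x,x'}\Big|\hat\nu\Big(a\sum_i(\mathbf 1_{\{x_i\}}-\mathbf 1_{\{x_i'\}})\Big)\Big|^j\le\gamma^j+|\Gamma|(\kappa^2/4)^j.$$

Thus $|\Gamma|\ge2^j$. By Lemma 4.4(i), there are a set $R'\subset R$, of size at least a constant times $J$, and a random $\tau\in\Gamma$ whose coordinates in $R'$ are independent, each uniform on two values.

Let $\tau^*=\sum_{i\le\ell}(\tau_i-\tau_i')$, formed from independent copies of $\tau$. For a large constant $\ell$, its coordinates in $R'$ are independent and have atoms at most $1/(p-\frac14)$. Moreover,

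$$\mathbb E|\hat\nu(\tau^*)|\ge\mathbb E_\nu|g_\tau|^{2\ell}\ge\gamma^{2\ell}=:2\gamma_1,$$

so $|\hat\nu(\tau^*)|\ge\gamma_1$ with probability at least $\gamma_1$. The projection of $\{t\in\mathbb F_p^R:|\hat\nu(t)|\ge\gamma_1\}$ to $R'$ therefore has at least $\gamma_1(p-\frac14)^{|R'|}\ge(p-\frac12)^{|R'|}$ elements. Lemma 4.4(ii) now gives the claim.

We construct sets $R_i\subset W$ and functions $\psi_i:U\to[0,1]$ such that

- $|R_i|\le(1-\eta_1)^iw$, and the average of $\psi_i$ over $U$ is at least $\gamma_1^{2i}$;
- $\psi_i(u)=\mathbb E\,\zeta_i\chi((At_i)_u)$ for a random pair $(\zeta_i,t_i)$, where $|\zeta_i|=1$, $t_i\in\mathbb F_p^W$, and the restriction of $t_i$ to $W\setminus R_i$ is uniform.

Start with $R_0=W$, $\psi_0=1$, $\zeta_0=1$ and $t_0=0$, and stop as soon as $|R_i|\le b$. There are $O(\log w)$ steps, so $\gamma_1^{2i}\ge w^{-C}$ throughout, for a constant $C$.

Suppose that $|R_i|>b$, and let $\nu$ be the distribution on $U$ proportional to $\psi_i$. If $C_3$ is large, its atoms are at most $w^C/|U|\le\kappa/w$. Apply the claim to $R_i$, and let $\tau$ be the extension of a uniform vector on $R^*$. With an independent copy $\tau'$, set

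$$R_{i+1}=R_i\setminus R^*,\qquad\psi_{i+1}=\psi_i|g_\tau|^2,\qquad t_{i+1}=t_i+\tau-\tau',\qquad \zeta_{i+1}=\zeta_i\,\zeta(\tau)\overline{\zeta(\tau')}.$$

The first property persists because $\mathbb E_\nu|g_\tau|^2\ge\gamma_1^2$. The second persists because $\tau-\tau'$ is independent of $t_i$, vanishes outside $R_i$, and is uniform on $R^*$.

Let $\nu_U$ be uniform on $U$. The final vector $t=t_i$ has atoms at most $p^{b-|W|}$ and satisfies $\mathbb E|\hat\nu_U(t)|\ge w^{-C}$. Two independent sums of $b$ columns therefore coincide with probability

$$p^{-|W|}\sum_{s\in\mathbb F_p^W}|\hat\nu_U(s)|^{2b}\ge p^{-b}\,\mathbb E|\hat\nu_U(t)|^{2b}\ge p^{-b}w^{-2Cb}\ge w^{-C_3b}.$$

The largest atom of the sum is at least this probability. ∎

**Proof of Proposition 3.5.** We use the standard properties of entropy $H$, mutual information $I$ and relative entropy; see [6]. Logarithms are to base $b$, so $\log|U|=M$. The terms $o(1)$ refer to $b\to\infty$ and are uniform over all distributions considered. Put $J=b^{10}$, and suppose that the conclusion is false.

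*Step 1.* Let $u_1,u_2,\dots$ be independent, with any common distribution on $U$, and put $Y_j=\sum_{i\le j}\phi(u_i)$. We show that, for some $j\ge b^4$,

$$H(u_1\mid Y_{2j})\le\Lambda+o(1).\tag{4.4}$$

Let $h(j)=H(Y_j)$. The increments $h(j)-h(j-1)=I(u_1;Y_j)$ are nonincreasing, so $a(j)=h(j)/j\in[0,M]$ is nonincreasing. Among the numbers $j=2\cdot4^ib^4\le b^5$ there is therefore one with $\tau:=a(j)-a(4j)=o(1)$. Put $Z=Y_{2j}$, and let $\nu_Z$ be the conditional law of $u_1$ given $Z$. Then

$$H(Y_j\mid Z)=2h(j)-h(2j)\le2j\tau.\tag{4.5}$$

Since $h(2j)-h(2j-1)\ge(h(4j)-h(2j))/(2j)$, we also have

$$jH(u_1\mid Z)-H(u_1,\dots,u_j\mid Z)=h(2j)-h(j)-j\big(h(2j)-h(2j-1)\big)\le2j\tau.\tag{4.6}$$

We now use linearly independent sets, as in proofs of Chang's theorem [5]. While the support of $\nu_Z$ contains $J$ elements with linearly independent images, subtract the largest possible multiple of the uniform distribution on them. This writes $\nu_Z$ as a mixture of such uniform distributions, which we call *spread*, and of point masses at fewer than $b^\Lambda$ points. Let $\rho$ be the mean, over $Z$, of the total weight of the spread components.

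Given $Z$ and the $u_i$, attach to each $u_i$ with $i\le j$ a label $\ell_i$ naming a component, drawn independently from the conditional law of the component given $u_i$. Let $P$ be the resulting joint law. Let $Q$ be the law under which $Z$ has the same distribution and, given $Z$, the pairs $(u_i,\ell_i)$ are independent with the same marginals. By (4.6), the relative entropy of $P$ with respect to $Q$ is at most $2j\tau$. With (4.5), data processing and the chain rule give

$$\mathbb E_P\log\frac1{Q(Y_j\mid Z,\ell_1,\dots,\ell_j)}\le4j\tau.$$

As $j$ is even, Lemma 4.3 shows that the image under $\phi$ of a spread component has a Fourier transform of normalised $L^j$ norm at most $(8j/J)^{1/2}\le b^{-2}$. If $r$ of the labels are spread, Fourier inversion and Hölder's inequality therefore give $Q(Y_j=y\mid Z,\ell_1,\dots,\ell_j)\le b^{-2r}$ for every $y$. Since $\mathbb E_Pr=\rho j$, we get $\rho\le2\tau=o(1)$. Splitting according to whether $\ell_1$ is spread gives $H(u_1\mid Z)\le\log2+\Lambda+\rho M$, which proves (4.4).

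*Step 2.* If $u$ takes values in $U$, and $Y_0$ is a random vector independent of $u$ with $H(Y_0)\le Mb^3$, then

$$H(u\mid\phi(u)+Y_0)\le\Lambda+o(1).\tag{4.7}$$

Indeed, apply Step 1 to independent copies of $u$. The chain rule gives

$$2j\,H(u\mid\phi(u)+Y_0)\le H(u_1,\dots,u_{2j}\mid Y_{2j}+Y_0)\le2j\,H(u_1\mid Y_{2j})+H(Y_0).$$

*Step 3.* If the random vector $Y$ takes at most $b^{Mb}$ values, but may depend on $u$, then

$$H(u\mid\phi(u)+Y)\le11\Lambda+\big(0.1+I(u;Y)\big)M+o(1).\tag{4.8}$$

Under a law $Q$, let $Y^1,\dots,Y^{b^2}$ be copies of $Y$, independent of each other and of $u$, and let $Y_0$ be their sum. Let $P$ be the same law, except that one uniformly chosen copy has the given joint distribution with $u$. Let $q$ be the density of $(u,Y)$ with respect to the product of its marginals. Then $P$ has density $b^{-2}\sum_iq(u,Y^i)$ with respect to $Q$.

Write $q=q'+q''$, where $q'=q\,\mathbf 1(q\le b)$. Under the joint law, the negative part of $\log q$ has mean at most $1/\ln b$. Hence, by Markov's inequality,

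$$\mathbb E_Q\,q''=\mathbb P\big(\log q(u,Y)>1\big)\le I(u;Y)+o(1).$$

Given $u$, the average of the $q'(u,Y^i)$ has variance at most $1/b$ under $Q$. So $P$ and $Q$ are at total variation distance at most $I(u;Y)+o(1)$.

For each value of $\phi(u)+Y_0$, list the elements of $U$ whose conditional $Q$-probability is at least $b^{-11\Lambda}$. There are at most $b^{11\Lambda}$ of them. By (4.7) and Markov's inequality, $u$ is missing from the list with $Q$-probability at most $0.1$. It is therefore missing with $P$-probability at most $0.1+I(u;Y)+o(1)$. Thus $H_P(u\mid\phi(u)+Y_0)$ is bounded by the right side of (4.8). Under $P$, the variable $\phi(u)+Y_0$ is $\phi(u)+Y$ plus independent noise, so (4.8) follows.

*Step 4.* Now let $(u_1,\dots,u_b)$ be uniform on the tuples whose sum has the value given by the hypothesis. This sequence is exchangeable and has entropy at least $(M-\Lambda)b$. The numbers $e_i=H(u_i\mid u_1,\dots,u_{i-1})\le M$ are nonincreasing, so $e_i\ge M-2\Lambda$ for $i\le b/2$.

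Put $s=\lfloor b/(40\Lambda)\rfloor$. Among the first $20\Lambda$ consecutive windows of length $s$ there is one, say $\{i+1,\dots,i+s\}$, with $e_{i+1}-e_{i+s}\le0.1$. Let $\Pi=(u_1,\dots,u_i)$ and $u=u_{i+s}$. Let $S$ be the sum of the $\phi(u_l)$ over the window, and put $Y=S-\phi(u)$. Then $I(u;Y\mid\Pi)\le e_{i+1}-e_{i+s}\le0.1$. Applying (4.8) for each value of $\Pi$ and averaging gives

$$H(u\mid S,\Pi)\le11\Lambda+0.2M+o(1).$$

On the other hand, $S$ is determined by the variables inside the window and also by those outside it. So $H(S)$ is at most the mutual information of these two groups, which is at most $\Lambda b$. By symmetry within the window,

$$s\,H(u\mid S,\Pi)\ge H(u_{i+1},\dots,u_{i+s}\mid S,\Pi)\ge s(M-2\Lambda)-\Lambda b.$$

Together these give $0.8M\le13\Lambda+40\Lambda^2+o(1)$, which is false for $M=100\Lambda^2$. ∎

**Proof of Theorem 3.1.** Assume (H), and put

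$$b=K^{C_3},\qquad m=b^{10C_1},\qquad w=m^6,\qquad\Lambda=60C_1C_3,\qquad M=100\Lambda^2.$$

Then $w^{C_3}=b^\Lambda\ge m$. We show that $G$ has fewer than $2b^M$ vertices. The theorem then follows on taking $K$ to be the larger of $f(G,0,p)+p$ and a sufficiently large constant.

Suppose otherwise. Passing to an induced subgraph, we may assume that $n=2b^M$. There is a set $W$ of at most $w$ vertices such that

$$|x|\le m\ \text{ and }\ (Ax)|_W=0\quad\Longrightarrow\quad|Ax|\le n/m^4.\tag{4.9}$$

Indeed, $w$ independent uniform vertices fail to have this property with probability at most $(pn)^me^{-m^2}<1$.

By Propositions 3.4 and 3.5, every set of $n/2$ vertices contains a set $P$ of size $m$ with $\operatorname{rank}A[W,P]\le b^{10}$. Greedily choose at least $n/(2m)$ disjoint sets of this kind. For each of them, let $E(P)$ be the union of the supports of the vectors $Ax$, as $x$ runs over a basis of the kernel of $A[W,P]$. By (4.9), $|E(P)|\le n/m^3$. All rows outside $E(P)$ annihilate this kernel, so

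$$\operatorname{rank}A[V\setminus E(P),P]\le b^{10}.$$

Join two chosen sets $P,P'$ if $P'$ meets $E(P)$ or $P$ meets $E(P')$. The resulting graph has average degree at most $2n/m^3$. By Turán's theorem it has an independent set of size at least

$$\frac{n/(2m)}{2n/m^3+1}\ge\frac{m^2}6\ge K^{C_1}.$$

These sets contradict Proposition 3.2, applied with $b^{10}$ in place of $b$. ∎

**Proof of Corollary 3.8.** We first show that every graph on $N$ vertices, for $N$ large, has a divisible set $S$ with $|S|\ge(N/5^p)^c$ and $|S|\equiv1\pmod p$.

Pick a vertex, pass to the larger of its neighbourhood and its non-neighbourhood, and repeat until $2p$ vertices have been picked. The remaining set $U$ has at least $N/5^p$ vertices. If we passed to the non-neighbourhood at least $p$ times, we have $p$ pairwise non-adjacent vertices with no neighbour in $U$. Apply Theorem 3.1 to $G[U]$, and add enough of these vertices to make the size congruent to $1$. Otherwise do the same in the complement of $G$. This suffices, because a set of size $1$ modulo $p$ is divisible in $G$ if and only if it is divisible in the complement.

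Now let $G$ have $n$ vertices, none of them isolated. If some vertex $v$ has degree at least $n^{1/3}$, we argue as Caro [3] does for the modulus $2$: find such a set $S$ in the neighbourhood of $v$, and note that all degrees of $G[S\cup\{v\}]$ are congruent to $1$. Otherwise, since $G$ has at least $n/2$ edges, the greedy algorithm gives an induced matching with at least $n^{1/3}/4$ edges. ∎
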